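# Inequivalent Quantizations on Noncompact Coset Spaces: When the Lift-and-Project Path-Integral Converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanimura and Tsutsui obtained the inequivalent quantizations on a compact space $G/H$ by lifting the path-integral to $G$ and projecting it with a weight $\rho$. We determine when their real-time formula holds for the free particle, for any connected semisimple group $G$ with finite centre, any closed subgroup $H$ and any unitary representation $\rho$. The projection converges as an oscillatory integral if and only if $\mathrm{Ind}_H^G\rho$ is tempered, and absolutely if and only if $L^2(G/H)$ is tempered. An $i\varepsilon$ prescription recovers the propagator in every sector. In real rank one, which includes Riemann surfaces of higher genus, radial cutoffs of Gevrey order less than 2 sum the formula in every sector, and the order 2 is sharp.

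## 1. Introduction

More than fifty years ago Schulman [1], Laidlaw and DeWitt [2] and Dowker [3] expressed the propagator on a multiply connected space as a weighted sum over homotopy classes. On a homogeneous space $Q=G/H$, Mackey [4] had found one quantization for each irreducible unitary representation $\rho$ of $H$, and Landsman and Linden [5] showed that each carries an induced gauge field. Tanimura and Tsutsui [6] united these results in the formula

$$\mathcal K^{G/H}(q',q;T)=\int_H dh\,\rho(h)\,\mathcal K^G(\sigma(q')h,\sigma(q);T),\tag{1.1}$$

where $\sigma$ is a local section, and derived the holonomy factor from it. They pose (1.1) for a closed subgroup of a semisimple group. Their derivation, however, uses normalized Haar measures and the Peter–Weyl theorem, and so requires compactness. The same is true of the later extension to compact group actions on Riemannian manifolds [7].

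For noncompact $H$ the integrand of (1.1) oscillates, and its decay competes with the volume growth of $H$. Two rigorous results are closest to ours.

- Kocábová and Šťovíček [8] justified the sum on general Riemannian coverings, with a potential, for covering groups of type I, that is, virtually abelian groups.
- Fotiadis, Mandouvalos and Marias [9] proved pointwise absolute convergence on locally symmetric spaces with $G$ complex or of rank one. They assume that the critical exponent of the discrete group lies strictly below a bound, which in rank one is half the exponent of a lattice.

Neither covers a compact Riemann surface of higher genus, which [6] names as a natural next case. The propagator on noncompact $G$ itself is studied in [10], and the related convergence problem for group averaging of constraints in [11].

Meanwhile, harmonic analysts have found explicit criteria for temperedness. For $L^2(G/H)$ these are due to Benoist and Kobayashi [12] and Benoist and Liang [13]. For representations induced from semialgebraic subgroups they are due to Liang [14].

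Our aim is to show that temperedness is exactly the condition under which (1.1) converges, and to sum the formula when it does not. To our knowledge neither the necessary and sufficient criteria nor the Gevrey threshold have appeared before.

Section 2 proves the criteria and recovers the holonomy factor. Section 3 treats the divergent sectors, and Section 4 discusses the scope of the results. Notation and the standard facts we use are collected in the Appendix.

## 2. The path-integral on a homogeneous space $Q$

### 2.1. Definition

Let $G$ be connected and semisimple with finite centre, and let $H$ be any closed subgroup. Let $\rho$ be a unitary representation of $H$ on a separable Hilbert space $V$, which may be infinite-dimensional.

**The lifted system.** This is the free particle for the bi-invariant metric of $G$, which is in general indefinite. Its Hamiltonian is $-\Omega/2$, where $\Omega$ is the Casimir operator. The propagator is a distribution even for compact $G$, so we smear it with $f\in C_c^\infty(G)$:

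$$f_T(g')=\int_G\mathcal K^G(g',g;T)f(g)\,dg=(e^{iT\Omega/2}f)(g').$$

**The sector $\rho$.** Let $\mu$ be the modular function of $H$, and let $dh$ denote $\mu^{-1/2}$ times the left Haar measure. The sector is the Hilbert space $\mathcal H_\rho$ of $\pi=\mathrm{Ind}_H^G\rho$. Its wave functions satisfy $\psi(gh)=\mu(h)^{1/2}\rho(h)^{-1}\psi(g)$, and $G$ acts by left translation. The operator $d\pi(\Omega)$ is essentially self-adjoint on smooth vectors [15]. We write $\Omega_\rho$ for its closure and $U(T)=e^{iT\Omega_\rho/2}$.

**The projection.** For $F\in C_c(G)$ put

$$PF(g)=\int_H F(gh)\rho(h)\,dh .\tag{2.1}$$

The functions $PF\,v$ with $F\in C_c^\infty(G)$ and $v\in V$ span a dense subspace of $\mathcal H_\rho$. The map $P$ commutes with left translations, and

$$P(F_1*F_2)v=\pi(F_1)PF_2v,\qquad \langle PF_2v,PF_1w\rangle=\langle P(F_1^**F_2)(e)v,w\rangle ,\tag{2.2}$$

where $F^*(g)=\overline{F(g^{-1})}$; see [16, Ch. 6]. After smearing, (1.1) becomes

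$$(U(T)Pf\,v)(g)=\int_H f_T(gh)\rho(h)v\,dh .\tag{2.3}$$

The right side needs a definition, since $f_T$ is not compactly supported. A *derivative* will mean a product of left- and right-invariant vector fields taken from fixed bases. Let $\|F\|_k$ be the largest supremum of a derivative of $F$ of order at most $k$.

A *cutoff sequence* is a sequence $\eta_n\in C_c^\infty(G)$ that is bounded in every norm $\|\cdot\|_k$ and equals 1 on each compact set for large $n$. An example is $\alpha*1_{\{|g|\le n\}}*\alpha$, where $\alpha\ge0$ is a test function of integral one. Such sequences are the usual means of integrating distributions [17].

**Theorem 1.** *Fix $T\ne0$. The following are equivalent.*

*(i) The numbers $\int_H\eta_n(h)f_T(h)\langle\rho(h)v,v\rangle\,dh$ converge for every $f\in C_c^\infty(G)$, every $v\in V$ and every cutoff sequence.*

*(ii) The representation $\mathrm{Ind}_H^G\rho$ is tempered.*

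*If they hold, then for all $T$, $f$ and $g$ the limit of $\int_H\eta_n(h)f_T(gh)\rho(h)\,dh$ exists in operator norm, is independent of the cutoffs, and satisfies (2.3).*

Constants $C$ and $N$ below may depend on $T$ and may change from line to line.

### 2.2. The tempered sectors

We first show that the lifted evolution preserves Harish-Chandra's Schwartz space $\mathcal C(G)$. This could also be read from the Fourier description of that space [18], but a direct proof is short.

**Lemma 1.** *The operators $e^{it\Omega/2}$ act continuously on $\mathcal C(G)$, locally uniformly in $t$. The curve $t\mapsto f_t$ is $C^1$ in $\mathcal C(G)$.*

*Proof.* The evolution commutes with both translations, so all derivatives of $f_t$ lie in $L^2(G)$ and evolve in the same way.

Let $w=\langle\cdot\rangle*\alpha$, with $\alpha$ as above. Then $w\ge1$ is comparable to $\langle g\rangle$, and its first and second derivatives along left-invariant fields $X$ are bounded. The bounded weights $w_\varepsilon=w/(1+\varepsilon w)$ satisfy these derivative bounds uniformly in $0<\varepsilon\le1$. Since $\Omega$ is symmetric,

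$$\Big|\frac d{dt}\|w_\varepsilon^Nf_t\|_{L^2}\Big|\le\|[\Omega,w_\varepsilon^N]f_t\|_{L^2}\le C\|w_\varepsilon^{N-1}f_t\|_{L^2}+C\sum_X\|w_\varepsilon^{N-1}(Xf)_t\|_{L^2}.$$

Induct on $N$, for all derivatives of $f$ at once, and let $\varepsilon\to0$. This bounds the weighted $L^2$ seminorms, which define the topology of $\mathcal C(G)$ by (A5). Taylor's formula, with the same bounds for $\Omega^2f$, gives differentiability. ∎

Let $\mathcal W$ be the Fréchet space of smooth functions with all derivatives in $L^1(G)$.

**Lemma 2.** *Let $\mathcal S=\mathcal W$ with $\pi$ arbitrary, or let $\mathcal S=\mathcal C(G)$ with $\pi$ tempered. Then $F\mapsto PF\,v\in\mathcal H_\rho$ and $F\mapsto PF(e)\in B(V)$ extend continuously from $C_c^\infty(G)$ to $\mathcal S$. If $F_t$ is a $C^1$ curve in $\mathcal S$ with $\partial_tF_t=\frac i2\Omega F_t$, then $PF_Tv=U(T)PF_0v$.*

*Proof.* In both cases $\|\pi(F)\|$ is bounded by a continuous seminorm of $\mathcal S$. It is bounded by $\|F\|_{L^1}$ in the first case, and by (A2) in the second.

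Cut off a local fundamental solution of a high power of the elliptic operator $\Delta$. This gives $\delta_e=D*\beta_1+\beta_2$, with $\beta_1,\beta_2\in C_c(G)$ and $D$ a distribution supported at $e$. Taking adjoints gives $\delta_e=\beta_1^**D^*+\beta_2^*$. By (2.2),

$$PF\,v=\pi(F*D)P\beta_1v+\pi(F)P\beta_2v,$$

$$\langle PF(e)v,w\rangle=\langle P(D^**F)v,P\beta_1w\rangle+\langle PFv,P\beta_2w\rangle .$$

Since $\|P\beta_jv\|\le C\|v\|$, these identities give the two continuity statements.

For any cutoff sequence, $\eta_nF\to F$ in $\mathcal S$, so the extensions are unique. Left translations by a compact set are equicontinuous on $\mathcal S$. Hence $P(\eta_nF)v$ converges both in $\mathcal H_\rho$ and locally uniformly, and its limit has the value

$$PF(g)v=\lim_n\int_H\eta_n(h)F(gh)\rho(h)v\,dh .$$

Finally, the identity $\Omega_\rho PFv=P(\Omega F)v$ extends from $C_c^\infty(G)$ to $\mathcal S$, because $\Omega_\rho$ is closed. Thus $PF_tv$ solves the Schrödinger equation of the self-adjoint operator $\Omega_\rho$, and the last claim follows by uniqueness. ∎

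The two lemmas prove that (ii) implies (i), together with the final assertion of Theorem 1.

### 2.3. The non-tempered sectors

For the converse we may assume that $G$ is noncompact. The idea is to send a wave packet from the origin to any prescribed distant region and use it to test a matrix coefficient of $\pi$ there.

Choose a $W$-invariant $u\in C_c^\infty(\mathfrak a)$ with $u\ge0$, integral one, and support in the unit ball. Its Euclidean evolution is

$$u_T(Z)=(2\pi iT)^{-\dim\mathfrak a/2}\int e^{i|Z-Z'|^2/2T}u(Z')\,dZ' .$$

We take the support so small that $u_T(Z)\neq0$ for $|Z|\le1$.

For $Y\in\mathfrak a^+$, let $f^Y$ be the bi-$K$-invariant function with spherical transform

$$\widehat{f^Y}(\lambda)=\sum_{w\in W}\hat u(\lambda-wY/T).$$

By the Paley–Wiener theorem (A3), $f^Y$ is supported in $\{|g|\le1\}$. Each norm $\|f^Y\|_k$ grows at most polynomially in $|Y|$.

**Lemma 3.** *As $\ell(Y)\to\infty$, uniformly for $Z$ in compact sets,*

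$$e^{\rho_0(Y+Z)}f^Y_T(e^{Y+Z})=\gamma(Y)\,e^{i\langle Y,Z\rangle/T}\big(u_T(Z)+o(1)\big),\tag{2.4}$$

*where $|\gamma(Y)|$ is bounded below by a positive constant for $\ell(Y)\geq 1$. The left side is $O(|\gamma(Y)|)$ whenever $\ell(Y)\ge1$ and $\ell(Y+Z)\ge1$.*

*Proof.* The transform of $f^Y_T$ is $e^{-iT(|\lambda|^2+|\rho_0|^2)/2}\widehat{f^Y}(\lambda)$. Insert it in the expansion (A4), and put $\lambda=wY/T+\xi$ in the term labelled by $w$.

By the product formula in (A4), the ratio $\mathbf c(-wY/T)/\mathbf c(-wY/T-\xi)$ is bounded by a fixed polynomial in $|\xi|$ and tends to 1. Also $|\mathbf c(-wY/T)|$ does not depend on $w$. This gives the last assertion, with $|\gamma(Y)|$ a constant multiple of $|\mathbf c(Y/T)|^{-1}$.

By dominated convergence, the $w$-term is $|\gamma(Y)|$ times a phase times $u_T(Z+Y-wY)+o(1)$. For $w\ne1$ we have $|Y-wY|\to\infty$, and $u_T$ vanishes at infinity. For $w=1$ the phase depends on $Z$ only through $e^{i\langle Y,Z\rangle/T}$. ∎

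*Proof that (i) implies (ii).* Fix $v$ and write $\Theta(F)=\langle PF(e)v,v\rangle$.

**Step 1: packets in every direction.** By Lemma 3 there is $Y_*\in\mathfrak a^+$ such that

$$|f^{Y+Y_*}_T(e^{Y+Y_*+Z})|\ge C^{-1}e^{-\rho_0(Y)}\qquad(Y\in\overline{\mathfrak a^+},\ |Z|\le1).$$

The fixed shift $Y_*$ is what allows $Y$ to lie on a wall. For $g=k_1e^Yk_2$ put

$$y=k_2^{-1}e^{Y_*},\qquad f^g(x)=f^{Y+Y_*}(xy).$$

Each $f^g$ lies in the Fréchet space $\mathcal D$ of smooth functions supported in $\{|x|\le1+|Y_*|\}$. Its norms grow polynomially in $|g|$.

Choose a relatively compact symmetric open neighbourhood $\mathcal O$ of $e$ such that $|x|+|y^{-1}x'y|\le1$ for all $x,x'\in\mathcal O$ and $y\in Ke^{Y_*}$. Since $xgx'y=xk_1e^{Y+Y_*}(y^{-1}x'y)$, the Lipschitz bound (A1) gives

$$|f^g_T|\ge C^{-1}e^{-\rho_0(\kappa(g))}\quad\text{on }\mathcal Og\mathcal O.\tag{2.5}$$

By Lemma 1, each derivative of $f^g_T$ is at most $C\langle g\rangle^Ne^{-\rho_0(\kappa(g))}$ on this set. Hence each derivative of $1/f^g_T$ is at most $C\langle g\rangle^Ne^{\rho_0(\kappa(g))}$ there.

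**Step 2: uniform boundedness.** Let $\mathcal D_k$ consist of those $f\in\mathcal D$ for which $|\Theta(af_T)|\le k\|a\|_k$ for every $a\in C_c^\infty(G)$ vanishing on $\{|x|\le k\}$. These sets are closed, convex and symmetric.

They cover $\mathcal D$. Otherwise, for some $f$ there would be functions $a_k$ vanishing on $\{|x|\le k\}$, with $\|a_k\|_k=1$ and $|\Theta(a_kf_T)|>k$. But if $\eta_k$ is a cutoff sequence, so is $\eta_k+a_k$, and (i) then forces $\Theta(a_kf_T)$ to converge.

By Baire's theorem there are $k$ and $l$ such that

$$|\Theta(af_T)|\le C\|a\|_k\|f\|_l\tag{2.6}$$

for all $f\in\mathcal D$ and all $a\in C_c^\infty(G)$ vanishing on $\{|x|\le k\}$.

**Step 3: matrix coefficients.** Let $\beta\in C_c^\infty(\mathcal O)$ and $\psi=P\beta\,v$. By (2.2),

$$\langle\pi(g)\psi,\psi\rangle=\Theta(b_g),\qquad b_g=\beta^**\delta_g*\beta .$$

The function $b_g$ is supported in $\mathcal Og\mathcal O$, and $\|b_g\|_k\le C\,\Xi(g)^2$ by (A5). By Step 1, the function $a_g=b_g/f^g_T$ satisfies $\|a_g\|_k\le C\langle g\rangle^N\Xi(g)$. For large $|g|$ we apply (2.6) to $a_g$ and $f^g$, and find

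$$|\langle\pi(g)\psi,\psi\rangle|\le C\langle g\rangle^N\,\Xi(g).$$

This coefficient therefore lies in $L^{2+\varepsilon}(G)$ for every $\varepsilon>0$. Every test function is a finite sum of left translates of functions such as $\beta$, so the vectors $\psi$ generate $\mathcal H_\rho$ as $\beta$ and $v$ vary. By (A2), $\pi$ is tempered. ∎

### 2.4. The holonomy factor

Suppose that the metric is nondegenerate on $\mathfrak h$, so that $Q$ inherits a metric. Then $H$ is unimodular, $\mathfrak g=\mathfrak h\oplus\mathfrak r$ with $\mathfrak r=\mathfrak h^\perp$, and $\Omega=\Omega_{\mathfrak h}+\Omega_{\mathfrak r}$.

Let these operators act on a smooth wave function by differentiation from the right. Equivariance turns $\Omega_{\mathfrak h}$ into $d\rho(\Omega_{\mathfrak h})$. For irreducible $\rho$ this is a real constant $C_\rho$, by [15] and Schur's lemma.

The curves $g\exp tX$ with $X\in\mathfrak r$ are the horizontal lifts of geodesics for the canonical connection $A=\sigma^{-1}d\sigma|_{\mathfrak h}$. Hence $\Omega_{\mathfrak r}$ is the covariant Laplacian $\Box_A$ of $d+d\rho(A)$, and

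$$U(T)=e^{iTC_\rho/2}\,e^{iT\Box_A/2}.\tag{2.7}$$

The second factor is the operator denoted by the path-integral with holonomy $\rho(\mathcal P e^{-\int A})$. For compact $G$, the metric of [6] is the negative of ours, which reverses $T$, and (2.7) is the operator form of their result. Theorem 1 shows that lifting and projecting produces the same Casimir shift and gauge field in every tempered sector, including the infinite-dimensional ones.

### 2.5. Absolute convergence and examples

**Theorem 2.** *Fix $T\neq0$. The following are equivalent.*

*(i) $\int_H|f_T(h)|\,dh<\infty$ for every $f\in C_c^\infty(G)$.*

*(ii) $L^2(G/H)$ is tempered.*

*(iii) $\int_H\Xi(h)\langle h\rangle^{-N}dh<\infty$ for some $N$.*

*If they hold, (2.3) is valid, with an absolutely convergent integral, in every sector.*

The equivalence of (ii) and (iii) is a growth criterion of the kind studied in [13]. The new condition is (i).

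*Proof.* Lemma 1 shows that (iii) implies (i). By dominated convergence, (i) implies condition (i) of Theorem 1 for every $\rho$. This gives (ii) and the last assertion.

Assume (ii). By Lemma 2 with $\rho=1$, the functional $F\mapsto\int_HF\,dh$ is bounded by one Schwartz seminorm, of weight $N$ say. That seminorm is bounded on the functions $\eta_n\cdot\big(\alpha*(\Xi\langle\cdot\rangle^{-N})*\alpha\big)$. Taking $\eta_n\geq0$ and applying Fatou's lemma gives (iii). ∎

Three examples show what the criteria say.

1. **Amenable $H$.** Here $L^2(G/H)$ is tempered, so every sector converges absolutely. This includes the compact case of [6] and all solvable subgroups.

2. **De Sitter space** $SO_0(n,1)/SO_0(n-1,1)$. The radial density of $H$ grows like $e^{(n-2)r}$, while $\Xi$ decays like $e^{-(n-1)r/2}$ up to a polynomial. Absolute convergence therefore holds exactly for $n\le3$. For $n\ge4$ the trivial sector fails even as an oscillatory integral. Sectors with $\rho$ tempered on $H$ still converge in that sense, since induction preserves temperedness.

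3. **A lattice $H$ in noncompact $G$.** The constants lie in $L^2(G/H)$. Absolute convergence therefore fails in every sector, and the trivial sector also fails as an oscillatory sum.

For general semialgebraic $H$, Theorem 1.8 of [14] turns our Theorem 1 into an explicit condition on the decay of the matrix coefficients of $\rho$.

## 3. Summation of the divergent path-integral

The operator $U(T)$ exists whether or not the projection converges. We now give two ways to recover it from the lifted system.

### 3.1. The $i\varepsilon$ prescription

In general $\Omega$ is unbounded both above and below, so one cannot simply make $T$ complex. We damp instead with the elliptic operator $\Delta$, acting by right-invariant fields. Then $e^{\varepsilon\Delta}F=p_\varepsilon*F$, where $p_\varepsilon$ is a probability density tending to $\delta_e$. On bi-$K$-invariant functions this damping is the usual replacement $T\to T-2i\varepsilon$.

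**Theorem 3.** *For every $H$, $\rho$, $T$, $f\in C_c^\infty(G)$ and $\varepsilon>0$,*

$$\int_H(e^{\varepsilon\Delta}f_T)(gh)\rho(h)v\,dh=\big(U(T)\pi(p_\varepsilon)Pf\,v\big)(g),$$

*and the integral converges absolutely. As $\varepsilon\to0$, this function tends to $U(T)Pf\,v$ in $\mathcal H_\rho$.*

*Proof.* We have $\Omega=\Delta-2\Delta_K$, and $\Delta_K$ commutes with $\Delta$. Thus

$$e^{\varepsilon\Delta}f_T=e^{z\Delta}e^{-iT\Delta_K}f,\qquad z=\varepsilon+iT/2 .$$

The unitary operator $e^{-iT\Delta_K}$ acts along $K$-orbits and so preserves support in $\{|g|\le r\}$.

The operator $\Delta$ is the Laplacian of a complete Riemannian metric for which $|g|$ is 1-Lipschitz. Following [19], write

$$e^{z\Delta}=(4\pi z)^{-1/2}\int e^{-s^2/4z}\cos(s\sqrt{-\Delta})\,ds .$$

Finite propagation speed bounds the $L^2$ norm of $e^{\varepsilon\Delta}f_T$ on $\{|g|\ge R\}$ by $Ce^{-R^2/C}$.

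Left-invariant fields commute with all these operators. Right-invariant fields are combinations of them with coefficients growing at most exponentially. By the local Sobolev inequality, every derivative of $e^{\varepsilon\Delta}f_T$ therefore decays faster than any exponential, locally uniformly in $T$.

Applying this also to $\Omega^2f$ shows that $T\mapsto e^{\varepsilon\Delta}f_T$ is a $C^1$ curve in $\mathcal W$. Lemma 2 now gives the identity. The last step in the proof of Theorem 2, used with $\mathcal W$ and $e^{-b|g|}$, shows that $\int_He^{-b|h|}dh<\infty$ for large $b$. This gives absolute convergence. Finally, $\pi(p_\varepsilon)\to1$ strongly. ∎

### 3.2. Real-time cutoffs in rank one

Let $G$ have real rank one and put $r=|g|$. We regard $\rho_0$ as a positive number. Let $f\in C_c^\infty(G)$ be bi-$K$-invariant, and let $\eta$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define

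$$S_R=\pi\big(\eta(r/R)f_T\big).$$

The kernel of $S_R$ is the truncated projection

$$\int_H\eta(|xhy^{-1}|/R)\,f_T(xhy^{-1})\rho(h)\,dh .$$

For discrete $H$ this is a finite sum over homotopy classes, each weighted according to its length. We say that $\eta$ has *Gevrey order* $\tau$ if $|\eta^{(j)}|\le C^{j+1}(j!)^\tau$ for all $j$.

**Theorem 4.** *Let $H$ and $\rho$ be arbitrary, and let $T\neq0$.*

*(a) If $\eta$ has Gevrey order $\tau<2$, then $S_R\to U(T)\pi(f)$ in operator norm as $R\to\infty$.*

*(b) If the spectrum of $-\Omega_\rho$ on $K$-invariant vectors lies in $[\rho_0^2,\infty)$, the same holds for every $\eta$.*

*(c) Otherwise there are $f$, and $\eta$ of Gevrey order 2, for which $\|S_R\|$ is unbounded.*

*Proof.* On $K$-invariant vectors, $-\Omega_\rho=\lambda^2+\rho_0^2\ge0$ with $\lambda\in\mathbb R\cup i[0,\rho_0]$. There $S_R$ and $U(T)\pi(f)$ act as

$$m_R(\lambda)=\int_G\eta(r/R)f_T\,\omega_\lambda\,dg,\qquad m(\lambda)=e^{-iT(\lambda^2+\rho_0^2)/2}\hat f(\lambda).$$

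Both operators vanish on the orthogonal complement. For real $\lambda$,

$$|m_R(\lambda)-m(\lambda)|\le C\int_{r\ge R}|f_T|\,\Xi\,dg\longrightarrow0$$

uniformly, by Lemma 1. This proves (b).

**Proof of (a).** We may take $1<\tau<2$. It suffices to prove that, for $\lambda$ in a compact subset of $\mathbb C$ and $R$ large,

$$|m_{R'}(\lambda)-m_R(\lambda)|\le e^{-R}\qquad(R\le R'\le2R).\tag{3.1}$$

Indeed, $m_R$ then converges locally uniformly to an entire function. That function equals $m$ on $\mathbb R$, hence everywhere, and in particular on $i[0,\rho_0]$.

Put $y=(\eta(r/R')-\eta(r/R))\,\omega_\lambda$, which is supported in $R\le r\le4R$. Let $\Lambda=-\Omega-\rho_0^2\ge0$ on $L^2(G/K)$, and define

$$\Phi(t)=\int_G\big(\cos(t\sqrt\Lambda)f\big)\,y\,dg .$$

By spherical inversion, $\Phi$ is a Schwartz function. By finite propagation speed, it vanishes for $|t|\le R/2$ when $R$ is large. The Fresnel integral gives

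$$m_{R'}(\lambda)-m_R(\lambda)=e^{-iT\rho_0^2/2}(2\pi iT)^{-1/2}\int e^{it^2/2T}\Phi(t)\,dt .\tag{3.2}$$

We next estimate the derivatives of $\Phi$. On radial functions, $-\Lambda=\partial_r^2+b(r)\partial_r+\rho_0^2$, where $b$ is a combination of hyperbolic cotangents. Thus $b$ is holomorphic and bounded on $\mathrm{Re}\,r\ge1$. By its differential equation, $\omega_\lambda$ is holomorphic there too, with $|\omega_\lambda(r)|\le Ce^{C|r|}$.

Set $k=\lceil R\rceil$ and $M=C_1R^{\tau-1}$, with $C_1$ large. For $n\le k$ define

$$\nu_n(F)=\max_{j\le n}M^{-j}\sup_{[R,4R]}|F^{(j)}| .$$

The Gevrey bound gives $\nu_k\le C$ for the two cutoffs. Suppose that $\phi$ is holomorphic, with $|\phi|\le C_\phi$, within distance $R/2$ of $[R,4R]$. Cauchy's estimate and Leibniz's rule give

$$\nu_n(\phi F)\le C_\phi\sum_{l\ge0}\Big(\frac{2k}{RM}\Big)^l\nu_n(F)\le2C_\phi\,\nu_n(F).$$

Taking $\phi=\omega_\lambda$ gives $\nu_k(y)\le e^{CR}$. Taking $\phi=b$ gives $\nu_{n-2}(\Lambda F)\le CM^2\nu_n(F)$. The support of $y$ has volume at most $e^{CR}$, so

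$$\|\Lambda^jy\|_{L^2}\le e^{CR}(CM)^{2j}\qquad(2j\le k).$$

Each pair of $t$-derivatives of $\Phi$ moves one factor $-\Lambda$ onto $y$, and a remaining odd derivative is absorbed by $\sqrt\Lambda f$. Consequently

$$|\Phi^{(j)}(t)|\le e^{CR}(CM)^j\qquad(j\le k).$$

Now integrate (3.2) by parts $k$ times, using the operator $iT\,\partial_t\circ t^{-1}$. Each step supplies a factor $1/t$ and differentiates either $\Phi$ or a power $t^{-p}$ with $p\le2k$. The integral is therefore at most

$$e^{CR}|T|^k\int_{|t|\ge R/2}|t|^{-k}\Big(\frac{2k}{|t|}+CM\Big)^kdt\le e^{CR}\,(CR^{\tau-2})^k .$$

Since $\tau<2$, this proves (3.1).

**Proof of (c).** Let $\lambda=is$, with $s>0$, belong to the spectrum, so that $\|S_R\|\ge|m_R(is)|$. Let $\mathcal E_B$ be the Banach space of smooth functions supported in $[1,2]$ with

$$\|a\|=\sup_{j,x}\frac{|a^{(j)}(x)|}{B^j(j!)^2}<\infty .$$

Fix a cutoff $\eta_0$ of order $3/2$. Suppose that $m_R(is)$ is bounded in $R$ for every $\eta=\eta_0+a$ with $a\in\mathcal E_B$, and every bi-$K$-invariant $f$ supported in $\{r\le1\}$. The Banach–Steinhaus theorem for bilinear forms then gives an $l$ such that

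$$\Big|\int_Ga(r/R)f_T\,\omega_{is}\,dg\Big|\le C\|a\|\,\|f\|_l\qquad(R\ge1).\tag{3.3}$$

Take $Y=3R/2$ and $f=f^Y$. Choose $\chi$ of order $3/2$, supported in $[1,2]$ and equal to 1 near $3/2$, and put

$$a(x)=\chi(x)\,e^{-Z^2-iYZ/T},\qquad Z=Rx-Y .$$

Cauchy's estimate on discs of radius $\epsilon/R$ bounds the $j$-th derivative of the exponential by $j!\,(R/\epsilon)^je^{\epsilon^2+\epsilon Y/|T|}$. Leibniz's rule then gives

$$\|a\|\le C\exp\Big(\frac{\epsilon Y}{|T|}+\frac R{\epsilon B}\Big).$$

Choose $\epsilon=s|T|/4$, and then $B$ so large that $\|a\|\le Ce^{sY/2}$. These choices depend only on $s$ and $T$. The right side of (3.3) is now at most $Ce^{sY/2}Y^N$.

As $r\to\infty$, the radial Haar density is asymptotic to a positive multiple of $e^{2\rho_0r}$, and $\omega_{is}$ to a positive multiple of $e^{(s-\rho_0)r}$. By Lemma 3 and dominated convergence, the integral in (3.3) is a nonzero constant times

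$$\gamma(Y)\,e^{sY}\Big(\int e^{-Z^2+sZ}u_T(Z)\,dZ+o(1)\Big).$$

As the support of $u$ shrinks, the last integral tends to a nonzero Gaussian integral. We fix $u$ so that it does not vanish. Then (3.3) fails for large $R$, which is the required contradiction. Passing to the real or imaginary part of $a$, we may take the divergent cutoff to be real. ∎

For a compact Riemann surface of curvature $-1$ we have $G=PSL(2,\mathbb R)$, $H=\pi_1$ and $\rho_0^2=1/4$. The sum over homotopy classes converges for all smooth radial cutoffs exactly when the $\rho$-twisted Laplacian has no spectrum below $1/4$. This fails in the trivial sector and, by continuity of the lowest eigenvalue, for all sufficiently small Aharonov–Bohm fluxes. Any cutoff of Gevrey order less than 2 nevertheless gives the correct propagator in all sectors.

## 4. Conclusion and discussion

The formula of Tanimura and Tsutsui extends to noncompact groups precisely as far as temperedness allows. Absolute convergence is a property of the space $G/H$, whereas oscillatory convergence is a property of the individual sector. Neither depends on the time $T\ne0$. Where the formula diverges, the lifted system still determines the dynamics, through Theorem 3 in general and through finite real-time truncations in rank one.

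The results have the following limits.

- They concern the free particle. A bounded potential on $Q$ can be added by the Trotter formula, with each free step given by the theorems above. We make no claim about (1.1) with the potential inside $\mathcal K^G$.
- The propagator on $G$ is defined as an operator, and we have not constructed it by time slicing.
- We have not treated groups with infinite centre, or the scalar-valued form of the path-integral in [6].
- Theorem 4 uses the holomorphic continuation of the radial equation to a half-plane. We do not know whether it has an analogue in higher rank.

## Appendix. Conventions

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, with maximal compact subgroup $K$. The metric is a positive multiple of the Killing form. Take orthonormal bases $X_i$ of $\mathfrak p$ and $X'_j$ of $\mathfrak k$, the latter for the negative of the metric. Put

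$$\Delta_K=\sum X_j'^{\,2},\qquad \Omega=\sum X_i^2-\Delta_K,\qquad \Delta=\sum X_i^2+\Delta_K .$$

Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, with positive chamber $\mathfrak a^+$ and Weyl group $W$. We identify $\mathfrak a$ with its dual. Let $\rho_0$ be half the sum of the positive roots, counted with multiplicity, and let $\ell(Y)$ be the least value of a simple root on $Y$.

Define $\kappa(g)\in\overline{\mathfrak a^+}$ by $g\in Ke^{\kappa(g)}K$, and put $|g|=|\kappa(g)|$ and $\langle g\rangle=1+|g|$. The spherical functions are denoted by $\omega_\lambda$, and $\Xi=\omega_0$. The space $\mathcal C(G)$ has the seminorms $\sup\langle g\rangle^N\Xi^{-1}|DF|$, where $D$ is any derivative. Facts given without another source are in [20, Ch. IV] and [21].

**(A1) Size estimates.** One has $|\kappa(xgy)-\kappa(g)|\le|x|+|y|$ [22], and

$$e^{-\rho_0(\kappa(g))}\le\Xi(g)\le C\langle g\rangle^Ne^{-\rho_0(\kappa(g))}.$$

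For $x,y$ in a fixed compact set $\mathcal B$, the values $\Xi(xgy)$ and $\Xi(g)$ are comparable. Also $\mathrm{vol}(\mathcal Bg\mathcal B)\le Ce^{2\rho_0(\kappa(g))}$. The function $\langle g\rangle^{-N}\Xi$ lies in $L^2$ for large $N$, and $\langle g\rangle^N\Xi$ lies in $L^{2+\varepsilon}$ for all $N$ and $\varepsilon>0$.

**(A2) Temperedness.** A unitary representation $\pi$ is *tempered* if it is weakly contained in $L^2(G)$. In that case Herz's inequality [23] gives

$$\|\pi(F)\|\le C\sup\langle g\rangle^N\Xi^{-1}|F|$$

for large $N$. Conversely, by Cowling, Haagerup and Howe [24], $\pi$ is tempered if it is generated by vectors whose diagonal coefficients lie in $L^{2+\varepsilon}(G)$ for every $\varepsilon>0$.

**(A3) The spherical transform.** One has $\Omega\,\omega_\lambda=-(\langle\lambda,\lambda\rangle+|\rho_0|^2)\,\omega_\lambda$, and $|\omega_\lambda|\le\Xi$ for real $\lambda$. For bi-$K$-invariant $F\in\mathcal C(G)$,

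$$\hat F(\lambda)=\int F\omega_{-\lambda}\,dg,\qquad F=C_0\int_{\mathfrak a}\hat F(\lambda)\,\omega_\lambda\,|\mathbf c(\lambda)|^{-2}d\lambda .$$

The transform is a topological isomorphism from the smooth bi-$K$-invariant functions supported in $\{|g|\le r\}$ onto the Euclidean Fourier transforms of the smooth $W$-invariant functions supported in $\{|Z|\le r\}$.

**(A4) The expansion at infinity.** Harish-Chandra's expansion, with Gangolli's bounds on its coefficients, gives for $\ell(Y)\ge1$

$$e^{\rho_0(Y)}F(e^Y)=C_0|W|\int_{\mathfrak a}\hat F(\lambda)\,\mathbf c(-\lambda)^{-1}e^{i\langle\lambda,Y\rangle}\big(1+O(e^{-\ell(Y)})\big)\,d\lambda .$$

The error is uniform in real $\lambda$. By the Gindikin–Karpelevich and Stirling formulae,

$$\mathbf c(\lambda)^{-1}=\prod b_\alpha(\langle\lambda,\alpha\rangle),$$

the product running over indivisible positive roots. Each $b_\alpha$ is smooth, has polynomially bounded derivatives, and vanishes only at 0. For some $d_\alpha>0$, the quotient $b_\alpha(x)/|x|^{d_\alpha}$ has nonzero limits as $x\to\pm\infty$. For real $\lambda$, the modulus $|\mathbf c(\lambda)|$ is even and $W$-invariant.

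**(A5) Two consequences.** For $\beta_1,\beta_2\in C_c^\infty(G)$,

$$\|\beta_1*\delta_g*\beta_2\|_k\le C\,\Xi(g)^2 .$$

To see this, dominate the derivatives of the $\beta_j$ by a bi-$K$-invariant test function $\alpha\geq0$. By (A3), $(\alpha*\delta_g*\alpha)(x)\le C\,\Xi(g)\Xi(x)$, and $\Xi(x)$ is comparable to $\Xi(g)$ on the support.

Next apply the $L^1$ Sobolev inequality to $(x,y)\mapsto F(xgy)$ near $(e,e)$. With the bound just proved and (A1), it gives

$$|F(g)|\le C\sum_D\int|DF|\,(\alpha*\delta_g*\alpha)\le C\langle g\rangle^N\Xi(g)\sum_D\|DF\|_{L^2(\mathcal Bg\mathcal B)},$$

where the sums are finite. Hence the seminorms $\|\langle g\rangle^NDF\|_{L^2}$ also define the topology of $\mathcal C(G)$.

## References

[1] L. S. Schulman, *Phys. Rev.* **176** (1968) 1558.

[2] M. G. G. Laidlaw and C. M. DeWitt, *Phys. Rev.* **D3** (1971) 1375.

[3] J. S. Dowker, *J. Phys.* **A5** (1972) 936.

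[4] G. W. Mackey, *Induced Representations of Groups and Quantum Mechanics*, Benjamin, 1969.

[5] N. P. Landsman and N. Linden, *Nucl. Phys.* **B365** (1991) 121.

[6] S. Tanimura and I. Tsutsui, "Inequivalent quantizations and holonomy factor from the path-integral approach", *Ann. Phys.* **258** (1997) 137.

[7] S. Tanimura, "Path integrals on Riemannian manifolds with symmetry and stratified gauge structure", hep-th/0110015.

[8] P. Kocábová and P. Šťovíček, "Generalized Bloch analysis and propagators on Riemannian manifolds with a discrete symmetry", arXiv:0802.4235.

[9] A. Fotiadis, N. Mandouvalos and M. Marias, "Schrödinger equation on locally symmetric spaces", arXiv:1509.04494.

[10] N. Krausz and M. S. Marinov, "Exact evolution operator on non-compact group manifolds", quant-ph/9709050.

[11] D. Giulini and D. Marolf, gr-qc/9902045; A. Gomberoff and D. Marolf, gr-qc/9902069.

[12] Y. Benoist and T. Kobayashi, arXiv:1211.1203 and arXiv:1706.10131.

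[13] Y. Benoist and S. Liang, "On the rate of exponential decay of coefficients on homogeneous spaces", arXiv:2507.02469.

[14] S. Liang, "Tempered induced representations", arXiv:2612.40494.

[15] E. Nelson and W. F. Stinespring, *Amer. J. Math.* **81** (1959) 547.

[16] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[17] P. Dierolf and J. Voigt, *Collect. Math.* **29** (1978) 185.

[18] J. Arthur, *Proc. Nat. Acad. Sci. USA* **72** (1975) 4718.

[19] J. Cheeger, M. Gromov and M. Taylor, *J. Differential Geom.* **17** (1982) 15.

[20] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[21] R. Gangolli and V. S. Varadarajan, *Harmonic Analysis of Spherical Functions on Real Reductive Groups*, Springer, 1988.

[22] F. Kassel, *J. Lie Theory* **18** (2008) 961.

[23] C. Herz, *C. R. Acad. Sci. Paris* **271** (1970) A491.

[24] M. Cowling, U. Haagerup and R. Howe, *J. reine angew. Math.* **387** (1988) 97.
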